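\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\im}{\operatorname{im}}

\title[A short proof of the lifting criterion]{A short proof of the contact lifting criterion for central extensions of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot groups, central extensions, contact lifts, Rumin complex}
\subjclass[2020]{Primary: 35R03. Secondary: 22E25, 53C17}

\begin{document}

\begin{abstract}
Hakavuori, Heikkil\"a, and Ikonen used the Rumin differential to characterize the smooth contact maps between Carnot groups that lift to given central extensions. We give a short, self-contained proof of their theorem. Central vector fields commute with horizontal ones, and this forces every contact lift to be affine along the fibers, apart from an unconstrained horizontal term. The lifting problem then becomes the problem of finding a horizontal primitive of one $1$-form on the base. The argument needs neither path lifting nor the Rumin complex of the extended group, and it gives a formula for all smooth contact lifts over an arbitrary domain.
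\end{abstract}

\maketitle

\section{Introduction}

\subsection{Contact maps and their lifts}
A smooth map from an open subset of a Carnot group to a Carnot group is \emph{contact} if its differential sends horizontal vectors to horizontal vectors. No rank condition is imposed. One way to produce such maps is to start with a contact map between simpler groups and lift it.

Throughout, $V_i\to G_i\overset{\pi_i}{\to}H_i$, for $i=1,2$, is a central extension of Carnot groups by a $2$-cocycle $\rho_i$, and $\alpha_i\in\Omega^1(H_i;V_i)$ is a \emph{potential} of $\rho_i$, meaning that $d\alpha_i=\rho_i$. Let $U_1\subset H_1$ be a domain and $f\colon U_1\to H_2$ a smooth contact map. A \emph{smooth contact lift} of $f$ is a smooth contact map
\[
F\colon \pi_1^{-1}(U_1)\to G_2\quad\text{with}\quad \pi_2\circ F=f\circ\pi_1 .
\]

\subsection{Existence of contact lifts}
Our purpose is to give a simpler proof of the following theorem of Hakavuori--Heikkil\"a--Ikonen \cite[Theorem~1.1]{HHI}.

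\begin{theorem}\label{thm-main}
Let $U_1\subset H_1$ be a simply connected domain and $f\colon U_1\to H_2$ a smooth contact map. Then $f$ has a smooth contact lift $F\colon\pi_1^{-1}(U_1)\to G_2$ if and only if
\begin{equation}\label{eq-criterion}
d_cf^*\alpha_2=L\circ\pi_{E_0}\rho_1
\end{equation}
for some linear map $L\colon V_1\to V_2$.
\end{theorem}

The Rumin differential $d_c$ and the projection $\pi_{E_0}$ are those of $H_1$. Their definitions are in Section~\ref{sec-rumin-def}.

\subsection{A formula for contact lifts}
We obtain Theorem~\ref{thm-main} by writing down all the lifts. The potential $\alpha_i$ determines coordinates $(h,t)\in H_i\times V_i$ on $G_i$, see Lemma~\ref{lem-coordinates}. We write $V_i^{[1]}$ for the horizontal part of $V_i$, and $\omega\equiv\omega'$ when two $1$-forms agree on horizontal vectors. The normalization in the next statement, defined in Section~\ref{sec-extension-def}, can always be arranged.

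\begin{theorem}\label{thm-formula}
Suppose that $(\rho_1,\alpha_1)$ and $(\rho_2,\alpha_2)$ are normalized. Let $U_1\subset H_1$ be any domain and $f\colon U_1\to H_2$ a smooth contact map. The smooth contact lifts of $f$ are exactly the maps
\begin{equation}\label{eq-formula}
F(h,t)=\bigl(f(h),\,w(h)+Lt+z(h,t)\bigr),
\end{equation}
where $z\colon U_1\times V_1\to V_2^{[1]}$ is an arbitrary smooth map, and the linear map $L\colon V_1\to V_2$ and the smooth map $w\colon U_1\to V_2$ satisfy
\begin{equation}\label{eq-conditions}
L|_{V_1^{[1]}}=0\qquad\text{and}\qquad dw\equiv f^*\alpha_2-L\circ\alpha_1 .
\end{equation}
\end{theorem}

Thus the map $L$ in \eqref{eq-criterion} is the derivative of the lift along the fibers, and \eqref{eq-criterion} is the integrability condition for the equation for $w$.

\subsection{Earlier work}
The proof of Theorem~\ref{thm-main} in \cite{HHI} has two main stages. First, after abelian factors are split off, the lift is built by lifting horizontal paths, and its smoothness is derived from the endpoint map and the implicit function theorem \cite[Lemma~5.3, Proposition~5.5]{HHI}. This gives a condition on $G_1$. Second, the condition is moved to $H_1$ by passing to an isomorphic extension with orthonormal cocycles and computing Rumin's projection $\pi_E$ on it term by term \cite[Lemmas~3.6, 7.1, and~7.2]{HHI}. Here the first stage is replaced by the pullback identity \eqref{eq-pullback}, and the second by the commutation \eqref{eq-commute}.

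The ingredients have precedents. That a lift acts on fibers by a homomorphism is shown in \cite[Lemma~6.5]{HHI}, by a metric argument and for $G_2$ and $H_2$ of equal rank, but it is not used there to prove Theorem~\ref{thm-main}. The simplification comes from proving this fact by differentiation and making it the first step. Our coordinates are a variant of those in \cite[Lemma~5.1]{HHI}. Lifting a map by adding a primitive to the fiber coordinate is classical in prequantization \cite{Kos}. For lifts to Heisenberg groups, see Capogna--Tang \cite{CT}, Allcock \cite{All}, and the vertical shears in \cite{KMSX}. Lemma~\ref{lem-rumin} belongs to Rumin's theory \cite{Rum}, and we include a proof for completeness.

Among later works, Cui \cite{Cui} studies Lipschitz, Sobolev, and H\"older lifts by path lifting, and also considers the fiber homomorphism. The comparison of $f^*\alpha_2$ with $L\circ\alpha_1$ appears there, both in a restatement of Theorem~\ref{thm-main} and in a criterion for H\"older lifts. Lo Biundo--Tripaldi \cite{LT} lift Pansu differentials pointwise to central extensions, and appeal to \cite{HHI} for the existence of smooth contact lifts.

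\subsection{Structure of the paper}
Sections~\ref{sec-prelim} and~\ref{sec-extensions} fix the definitions and the coordinates. Theorem~\ref{thm-formula} is proved in Section~\ref{sec-structure} and Theorem~\ref{thm-main} in Section~\ref{sec-rumin}. Section~\ref{sec-examples} contains two examples.

Beyond calculus on Lie groups, we use two standard facts: a closed $1$-form on a simply connected manifold is exact, and the exponential map of a simply connected nilpotent Lie group is a diffeomorphism.

\section{Preliminaries}\label{sec-prelim}

\subsection{Carnot groups}
Let $H$ be a Carnot group. That is, $H$ is a connected and simply connected Lie group with Lie algebra $\fh=\fh^{[1]}\oplus\dots\oplus\fh^{[s]}$, where $[\fh^{[1]},\fh^{[k]}]=\fh^{[k+1]}$ and $\fh^{[s+1]}=0$. We fix an inner product on $\fh$ that makes the layers orthogonal. Elements of $\fh$ are regarded as left-invariant vector fields, and those of $\fh^{[1]}$ span the \emph{horizontal} vectors.

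A \emph{domain} is a connected open set. Functions and forms are smooth and take values in finite-dimensional vector spaces, and operators act on them componentwise. A $1$-form $\omega$ is \emph{vertical} if $\omega\equiv0$.

If a function on a domain is annihilated by $\fh^{[1]}$, then it is annihilated by all iterated brackets of $\fh^{[1]}$. These span $\fh$, so the function is constant.

\subsection{The Rumin differential}\label{sec-rumin-def}
A left-invariant $1$-form has \emph{weight} $k$ if it vanishes on all layers other than $\fh^{[k]}$. Weights add under wedge products and are unaffected by multiplication by functions. Every form is a finite sum of components of pure weight, and components of different weights are pointwise orthogonal. All orthogonality below is pointwise.

Let $d_0$ be the $C^\infty$-linear operator that agrees with $d$ on left-invariant forms. It satisfies $d_0^2=0$ and preserves weight, while $d-d_0$ strictly raises weight by the Leibniz rule. Let $d_0^{-1}$ be the inverse of $d_0\colon(\ker d_0)^\perp\to\im d_0$, extended by zero on $(\im d_0)^\perp$. It also preserves weight. Put $E_0=\ker d_0\cap(\im d_0)^\perp$, so that
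\begin{equation}\label{eq-kernel}
\ker d_0=E_0\oplus\im d_0,
\end{equation}
and let $\pi_{E_0}$ be the orthogonal projection onto $E_0$. The operator $D=d_0^{-1}(d-d_0)$ strictly raises weight and is therefore nilpotent. Following \cite{Rum} and \cite[Section~2.3]{HHI}, we set
\[
P=\sum_{k\ge0}(-D)^k,\qquad \pi_E=I-Pd_0^{-1}d-dPd_0^{-1},\qquad d_c=\pi_{E_0}\pi_Ed\,\pi_{E_0}.
\]

For a $1$-form $\omega$ we have $d_0\omega(X,Y)=-\omega([X,Y])$ for $X,Y\in\fh$, and $d_0$ vanishes on functions. Hence, in degree one, $E_0=\ker d_0$ consists of the forms of weight one, $(\ker d_0)^\perp=\im d_0^{-1}$ consists of the vertical forms, and $\pi_{E_0}\omega\equiv\omega$.

\section{Central extensions}\label{sec-extensions}

\subsection{Central extensions of Carnot groups}\label{sec-extension-def}
Let $\rho$ be a $V$-valued $2$-cocycle on $\fh$, that is, a closed left-invariant $2$-form on $H$. It defines the Lie algebra $\fg=\fh\oplus V$ with bracket
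\[
[X+A,Y+B]=[X,Y]_{\fh}+\rho(X,Y),\qquad X,Y\in\fh,\quad A,B\in V.
\]
Let $G$ be the corresponding simply connected group and $\pi\colon G\to H$ the induced projection. In a \emph{central extension of Carnot groups}, $G$ is a Carnot group, $V=\bigoplus_{k\ge1}V^{[k]}$ is graded, and the maps $V\to\fg\to\fh$ preserve the layers. The definition in \cite{HHI} also requires compatible inner products, which we will not need. We write $V'=\bigoplus_{k\ge2}V^{[k]}$.

We call a pair $(\rho,\alpha)$ with $d\alpha=\rho$ \emph{normalized} if
\[
\fg^{[k]}=\fh^{[k]}\oplus V^{[k]}\ \text{ for all $k$}\qquad\text{and}\qquad\text{$\alpha$ takes values in $V'$.}
\]
The first condition is arranged by changing the splitting $\fg=\fh\oplus V$, choosing a complement of $V^{[k]}$ in each $\fg^{[k]}$. Once it holds, $\rho$ takes values in $V'$, because $[\fg,\fg]=\bigoplus_{k\ge2}\fg^{[k]}$. The $V'$-component of any potential is then again a potential, which gives the second condition.

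\subsection{Coordinates from a potential}
Let $(\rho,\alpha)$ be normalized, and let $\theta\in\Omega^1(G;V)$ be the left-invariant form given by the projection $\fh\oplus V\to V$. For a tangent vector $\xi$ of $G$, we have
\begin{equation}\label{eq-horizontal}
\xi\text{ is horizontal}\iff\pi_*\xi\text{ is horizontal and }\theta(\xi)\in V^{[1]}.
\end{equation}

\begin{lemma}\label{lem-coordinates}
There is a smooth map $t\colon G\to V$ such that
\begin{equation}\label{eq-theta}
\theta=dt-\pi^*\alpha
\end{equation}
and $(\pi,t)\colon G\to H\times V$ is a diffeomorphism. In these coordinates, the left-invariant vector field $A\in V$ is differentiation in the variable $t$ in the direction $A$.
\end{lemma}

\begin{proof}
The formula for the bracket gives $d\theta=-\pi^*\rho$. So $\theta+\pi^*\alpha$ is closed, and we let $t$ be a primitive. For $A\in V$ we have $\pi_*A=0$ and $dt(A)=A$, whence $t(g\exp A)=t(g)+A$. The fibers of the surjective submersion $\pi$ are the cosets $g\exp V$, so $t$ maps each fiber diffeomorphically onto $V$. The claims follow.
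\end{proof}

\section{Structure of contact lifts}\label{sec-structure}

We use the coordinates of Lemma~\ref{lem-coordinates} on both groups, so that $\pi_1^{-1}(U_1)=U_1\times V_1$.

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
Let $F$ be a smooth map with $\pi_2\circ F=f\circ\pi_1$. Since $f\circ\pi_1$ is contact, \eqref{eq-horizontal} shows that $F$ is contact if and only if $F^*\theta_2$ sends horizontal vectors into $V_2^{[1]}$. If $F$ has the form \eqref{eq-formula}, then \eqref{eq-theta}, applied on $G_2$ and then on $G_1$, gives
\begin{equation}\label{eq-pullback}
F^*\theta_2=\pi_1^*\bigl(dw+L\circ\alpha_1-f^*\alpha_2\bigr)+L\circ\theta_1+dz .
\end{equation}
Under \eqref{eq-conditions}, the first two terms vanish on horizontal vectors. The third takes values in $V_2^{[1]}$, so $F$ is contact.

Conversely, let $F$ be a smooth contact lift. Write
\[
F(h,t)=\bigl(f(h),\,u(h,t)+z(h,t)\bigr),
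\]
where $u$ takes values in $V_2'$ and $z$ in $V_2^{[1]}$. The $V_2'$-component of $F^*\theta_2$ is $du-\pi_1^*f^*\alpha_2$, and it vanishes on horizontal vectors. Hence, for $X\in\fg_1^{[1]}$, the function
\[
Xu=\bigl((f^*\alpha_2)(\pi_{1*}X)\bigr)\circ\pi_1
\]
does not depend on $t$. Every $A\in V_1$ is central, so
\begin{equation}\label{eq-commute}
X(Au)=A(Xu)=0\qquad\text{for all }X\in\fg_1^{[1]}.
\end{equation}
Therefore $Au$ is constant on the domain $U_1\times V_1$. Call this constant $L(A)\in V_2'$. It is linear in $A$, and integrating along the fibers gives $u(h,t)=w(h)+Lt$ with $w(h)=u(h,0)$.

Thus $F$ has the form \eqref{eq-formula}, and the $V_2'$-component of \eqref{eq-pullback} yields
\[
\pi_1^*\bigl(dw+L\circ\alpha_1-f^*\alpha_2\bigr)+L\circ\theta_1\equiv0 .
\]
Evaluating this on the two summands of $\fg_1^{[1]}=V_1^{[1]}\oplus\fh_1^{[1]}$ gives the two conditions in \eqref{eq-conditions}.
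\end{proof}

\section{Lifts and the Rumin complex}\label{sec-rumin}

It remains to express \eqref{eq-conditions} in terms of $d_c$. This takes place on the base group and involves only $1$-forms.

\begin{lemma}\label{lem-rumin}
Let $\omega$ be a $1$-form on a domain $U$ in a Carnot group.
\begin{enumerate}[(i)]
\item There is a unique $1$-form $\hat\omega\equiv\omega$ with $d\hat\omega\perp\im d_0$, and $d_c\omega=\pi_{E_0}d\hat\omega$. In particular, $d_c$ annihilates closed forms and vertical forms.
\item If $d\omega$ is left-invariant, then $d_c\omega=\pi_{E_0}d\omega$.
\item If $U$ is simply connected, then $d_c\omega=0$ if and only if $\omega\equiv dw$ for some smooth function $w$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\omega_0=\pi_{E_0}\omega$. We seek $\hat\omega=\omega_0-\nu$ with $\nu$ vertical and $d_0^{-1}d\nu=d_0^{-1}d\omega_0$. The operator $d_0^{-1}d$ maps the space of vertical forms to itself and equals $I+D$ there, with inverse $P$. So $\nu=Pd_0^{-1}d\omega_0$ is the unique solution. Since $d^2=0$, the definition of $\pi_E$ gives
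\[
\pi_Ed\omega_0=d\omega_0-dPd_0^{-1}d\omega_0=d\hat\omega ,
\]
and hence $d_c\omega=\pi_{E_0}d\hat\omega$. By uniqueness, $\hat\omega=\omega$ if $\omega$ is closed, and $\hat\omega=0$ if $\omega$ is vertical.

(ii) The form $d\omega$ is closed and left-invariant, so it lies in $\ker d_0$. By \eqref{eq-kernel}, we have $d\omega=\pi_{E_0}d\omega+d_0\mu$, where $\mu=d_0^{-1}d\omega$ is vertical and left-invariant. Then $d(\omega-\mu)=\pi_{E_0}d\omega\perp\im d_0$. So $\hat\omega=\omega-\mu$, and the claim follows from (i).

(iii) If $\omega\equiv dw$, then $d_c\omega=0$ by (i). Conversely, suppose that $d_c\omega=0$. Then $\beta=d\hat\omega$ is orthogonal to both $E_0$ and $\im d_0$, hence to $\ker d_0$. Suppose that $\beta\ne0$, and let $\beta_k$ be its nonzero component of lowest weight $k$. The weight $k$ component of $d\beta=0$ is $d_0\beta_k=0$. Thus $|\beta_k|^2=\langle\beta,\beta_k\rangle=0$ everywhere, a contradiction. So $\hat\omega$ is closed, and $\omega\equiv\hat\omega=dw$ for some $w$.
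\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume first that both pairs $(\rho_i,\alpha_i)$ are normalized. As $\alpha_1$ takes values in $V_1'$, redefining $L$ to be zero on $V_1^{[1]}$ does not change $L\circ\alpha_1$. By Theorem~\ref{thm-formula}, a smooth contact lift therefore exists if and only if $f^*\alpha_2-L\circ\alpha_1\equiv dw$ for some linear $L$ and smooth $w$. By Lemma~\ref{lem-rumin}(iii) and~(ii), this holds if and only if, for some linear $L$,
\[
0=d_c\bigl(f^*\alpha_2-L\circ\alpha_1\bigr)=d_cf^*\alpha_2-L\circ\pi_{E_0}\rho_1 .
\]
This is \eqref{eq-criterion}.

For the general case, note that the existence of a lift does not involve the splittings or the potentials. We check that \eqref{eq-criterion} does not depend on them either. A change of splitting replaces $X\in\fh_i$ by $X+\mu_i(X)$ for a linear map $\mu_i\colon\fh_i\to V_i$, and so replaces $\rho_i$ by $\rho_i+d_0\mu_i$. This leaves $\pi_{E_0}\rho_1$ unchanged. Any potential of $\rho_2+d_0\mu_2$ differs from $\alpha_2+\mu_2$ by a closed form, and the left-invariant form $\mu_2$ is the sum of the closed form $\pi_{E_0}\mu_2$ and a vertical form. Pullback by the contact map $f$ preserves closed forms and vertical forms. Hence $d_cf^*\alpha_2$ is unchanged by Lemma~\ref{lem-rumin}(i).
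\end{proof}

\section{Examples}\label{sec-examples}

The first example recovers the classical lifts of planar maps and shows the role of simple connectivity.

\begin{example}
Let $H_i=\RR^2$, $\rho_i=dx\wedge dy$, and $\alpha_i=\alpha=\frac12(x\,dy-y\,dx)$, so that both $G_i$ are the first Heisenberg group. Here $d_c=d$, and \eqref{eq-criterion} says that $\det Df$ is a constant $\lambda$. By Theorem~\ref{thm-formula}, the lifts are
\[
F(h,t)=(f(h),w(h)+\lambda t),\qquad dw=f^*\alpha-\lambda\alpha .
\]
On $\RR^2\setminus\{0\}$, the map $f(h)=h/|h|$ satisfies \eqref{eq-criterion} with $\lambda=0$. But $f^*\alpha$ has nonzero integral over the unit circle, so $f$ has no smooth contact lift to the full preimage of the punctured plane. Compare \cite[Example~10.6]{HHI}.
\end{example}

The second example shows that $L$ cannot be required to preserve the layers.

\begin{example}
Let $H_1$ be the Heisenberg group with coordinates $(x,y,s)$ and left-invariant coframe $dx$, $dy$, $\eta=ds-y\,dx$, where $\eta$ has weight two. The cocycle $\rho_1=dx\wedge\eta=dx\wedge ds$ lies in $E_0$ and defines the Engel group, with $V_1=V_1^{[3]}=\RR$. Let $H_2=\RR^2$ and $\rho_2=dx\wedge dy$, so that $V_2=V_2^{[2]}=\RR$. Take $\alpha_1=x\,ds$, $\alpha_2=x\,dy$, and $f(x,y,s)=(x,s)$. Then $f^*\alpha_2=\alpha_1$, so $F(h,t)=(f(h),t)$ is a contact lift. Since $d_cf^*\alpha_2=\rho_1\neq0$, the only solution of \eqref{eq-criterion} is the identity of $\RR$, which maps the third layer to the second.
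\end{example}

\end{document}
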